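# A Maximum Principle Proof of the Terng–Uhlenbeck Scattering Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terng and Uhlenbeck identified an open dense set of Schwartz potentials for the $n\times n$ ZS-AKNS system with a space of cosets in a loop group, and the flows of the hierarchy with a Poisson action on that space. The hard step is to show that the potential produced by a loop group factorization decays. We give a short proof of this. The maximum principle bounds the eigenfunction $M$ uniformly in $x$. The Cauchy–Pompeiu formula, applied to a corrected form of $M^{-1}aM$, then expresses the potential as the integral of a small function. Continuous and discrete data are treated together, poles may have any order, and $a$ may have repeated eigenvalues. We also give direct proofs of the moment map property and of the openness and density of the range.

**Table of Contents**

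1. Introduction
2. Factorization and the a priori bound
3. Decay of the potential
4. Positive flows and the moment map
5. The range of the inverse scattering transform

## 1. Introduction

The method of Zakharov and Shabat [ZS] and of Ablowitz, Kaup, Newell and Segur [AKNS] solves a soliton equation by passing from a potential to its scattering data and back. Terng and Uhlenbeck [TU] showed that for the $u(n)$ hierarchy the way back is a loop group factorization, and that the flows form a dressing action. Our purpose is to simplify the proof of their theorem. We first recall the setting.

**• Scattering cosets**

Fix $a=\operatorname{diag}(ia_1,\dots,ia_n)$ with real $a_1\le\dots\le a_n$, not all equal. Matrices are divided into blocks according to the eigenvalues of $a$, and $y_d$ denotes the block diagonal part of $y$. Let $\mathcal U_a$ and $\mathcal U_a^\perp$ be the spaces of $y\in u(n)$ with $y_d=y$ and $y_d=0$ respectively. The phase space $\mathcal S_{1,a}$ consists of all $A=a\lambda+u(x)$, where $u:\mathbb R\to\mathcal U_a^\perp$ is in the Schwartz class.

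Write $\lambda=r+is$ and $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$. The set $\Omega=\mathbb C_+\cup\hat{\mathbb R}$ is a closed disc in the Riemann sphere. Smoothness at $\infty$ refers to the coordinate $1/\lambda$, so the Taylor series there is the asymptotic expansion. For such an expansion $X$, we let $X_j$ be the coefficient of $\lambda^{-j}$, $X_+$ the polynomial part, and $X_-=X-X_+$. There are four groups.

- $G_+$ consists of the entire maps $E:\mathbb C\to GL(n,\mathbb C)$ with $E(\bar\lambda)^*E(\lambda)=I$.
- $D_-$ consists of the meromorphic matrix functions $f$ on $\mathbb C_+$ that are smooth and invertible in a neighborhood of $\hat{\mathbb R}$ in $\Omega$, with $f(\infty)=I$ and $ff^*-I$ Schwartz on $\mathbb R$. We extend $f$ to $\mathbb C_-$ by $f(\bar\lambda)^*f(\lambda)=I$. On $\mathbb R$ we always take boundary values from above.
- $H_-$ is the subgroup of $D_-$ that commutes with $a$.
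- $H_+\subset G_+$ is generated by the maps $e^{\xi}$, where $\xi$ lies in the Lie algebra $\mathcal H_+$ of polynomials in $\lambda$ with coefficients in $\mathcal U_a$.

This is the group $D_-$ of [TU, 7.3 and 7.8], with the normalization at $\infty$ made explicit.

**• The main theorem**

The following statement collects Theorems 7.16, 7.19 and 7.20 of [TU].

**1.1 Theorem.** *Let $f\in D_-$.*

*(i) For each $x\in\mathbb R$ there is a unique factorization*
$$f^{-1}e^{a\lambda x}=E(x)M(x)^{-1},\qquad E(x)\in G_+,\quad M(x)\in D_- .$$
*It is smooth in $x$, and $\Psi(f):=E^{-1}E_x$ belongs to $\mathcal S_{1,a}$.*

*(ii) There are $M_{\pm\infty}\in H_-$ such that $M(x,\lambda)-M_{\pm\infty}(\lambda)$ is Schwartz on $\pm x\ge0$ for each non-real $\lambda$ that is not a pole of $f$.*

*(iii) For real $r$, the matrix $e^{arx}M(x,r)e^{-arx}$ has limits $P^\pm(r)$ as $x\to\pm\infty$. Here $P^+$ is block upper triangular, $P^-$ is block lower triangular, $P^\pm_d=M_{\pm\infty}$, and $(P^\pm)^{-1}f$ is unitary.*

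*(iv) $\Psi(f)=\Psi(g)$ if and only if $g\in H_-f$. Moreover, $m=M_{-\infty}^{-1}M$ is the normalized eigenfunction of $A=\Psi(f)$: for non-real $\lambda$ off the poles, it is the unique bounded function of $x$ with $m(-\infty)=I$ for which $e^{a\lambda x}m$ solves $\psi_x=\psi A$.*

*(v) The range $\mathcal S^0_{1,a}=\Psi(D_-)$ is open and dense in $\mathcal S_{1,a}$.*

Call $f$ *normalized* if $M_{-\infty}=I$. Each coset $H_-f$ contains exactly one normalized element. For $\xi\in\mathcal H_+$ put $\tilde\xi(u)=[(m^{-1}\xi m)_1,a]$. When $\xi=b\lambda^j$, the equation $u_t=\tilde\xi(u)$ is the $j$-th flow defined by $b$. The pairing of loops and the symplectic form are
$$\langle\xi,\eta\rangle=(\operatorname{tr}\xi\eta)_1,\qquad \omega(q,q')=-\int\operatorname{tr}\big(\operatorname{ad}(a)^{-1}(q)\,q'\big)\,dx .$$
The next statement is the dynamical half of the theorem ([TU, 8.1–8.3 and 8.6]).

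**1.2 Theorem.** *(i) For $f\in D_-$ and $h\in H_+$ there is a unique $E\in G_+$ such that $f\cdot h:=h^{-1}fE\in D_-$. This right action of $H_+$ preserves the normalized elements, and so gives an action on $\mathcal S^0_{1,a}$. The orbits of $e^{\xi t}$ solve $u_t=\tilde\xi(u)$ for all time.*

*(ii) The action on $\mathcal S_{1,a}^0$ is Poisson, with moment map $\mu=M_{-\infty}^{-1}M_{\infty}\in H_-$. That is, $\mu$ is equivariant, and the forms $\theta_\xi=\langle d\mu\,\mu^{-1},\xi\rangle$ satisfy*
$$\theta_\xi=\omega(\tilde\xi,\cdot),\qquad \theta_\eta(\tilde\xi)=-\langle(\mu^{-1}\xi\mu)_-,\ \mu^{-1}\eta\mu\rangle .\tag{1.1}$$

The second identity says that $\mu$ is a Poisson map to the dual group. These are Lu's conditions for a moment map [Lu], and they are the sense in which the action is Poisson in [TU]. The pairing sees only expansions at $\infty$, so $d\mu$ is taken coefficient by coefficient.

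**• Earlier work**

The analytic theory of the $n\times n$ system is due to Beals and Coifman [BC1]. Zhou [Zh1, Zh2] added general singularities and solvability by positivity. In that approach one solves a singular integral equation and estimates its solution and derivatives for large $x$. Related proofs by Riemann–Hilbert and inverse scattering methods are Wu's factorization theorem [Wu] and Mnatsakanyan's decay estimates for the discrete $SU(2)$ transform without solitons [Mn].

The proof in [TU], also described in [Pa] and [Te], splits $f$ into a pole-free factor and a rational factor. For the first it uses a triangular factorization with holomorphic diagonal, a Fourier splitting, and an implicit function argument for Schwartz maps into a Sobolev space. For the second it uses Uhlenbeck's generators of the rational loop group [U] and the asymptotics of each Bäcklund transformation. Part (v) is referred to Beals and Coifman.

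**• The method**

We use none of these steps. Parts (i)–(iv) of Theorem 1.1 are proved in sections 2 and 3 from three observations.

1. A scalar rational function absorbs the poles, so one classical spectral factorization gives $M$.
2. On the real axis $M$ differs from $f$ by unitary factors. Hence the maximum principle bounds $M^{\pm1}$ uniformly in $x$.
3. A triangular correction turns $M^{-1}aM$ into a function with no jump and no poles, whose $\bar\partial$-derivative is small for large $x$. The potential is the integral of that derivative.

Because of the second observation, there is no equation to solve in the third. Derivatives in $x$ need no separate estimates, since the Lax recursion supplies them.

Several ingredients are borrowed. Opposite triangular factorizations at the two ends of the line appear in [BC1] and [TU]. Recovering a potential from squared eigenfunctions goes back to Deift and Trubowitz [DT], and the $\bar\partial$-derivative of such a square is used in [BC2]. Non-analytic extension of jump data is the device of McLaughlin and Miller [MM]. The integration by parts in section 4 is that of [TU], and the exterior powers in section 5 follow [BC1] and [BDT]. To our knowledge, what is new is the first observation and the combination of the other two. Section 5 only replaces the appeal to direct scattering theory in (v), and nothing before it depends on it.

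## 2. Factorization and the a priori bound

In this section we construct the dressing action and bound $M$. We use the reflection principle in the following form: a map that is holomorphic and invertible in $\mathbb C_+$, continuous up to $\mathbb R$, and unitary on $\mathbb R$ belongs to $G_+$. The first lemma is classical ([GK], [PS, Theorem 8.1.1]), and we include its standard proof.

**2.1 Lemma.** *Let $w$ be a smooth map from $\hat{\mathbb R}$ to the positive definite Hermitian matrices, with $w(\infty)=I$. There is a smooth $N:\Omega\to GL(n,\mathbb C)$, holomorphic in $\mathbb C_+$, with $N(\infty)=I$ and $NN^*=w$ on $\hat{\mathbb R}$. If $w$ depends smoothly on parameters, so does $N$.*

PROOF. Identify $\Omega$ with the unit disc, and let $\Pi$ be the projection onto the Hardy space $H^2$ of matrix functions. The operator $Tg=\Pi(w^{-1}g)$ on $H^2$ is positive and bounded below. Put $g=T^{-1}I$. The map $w\mapsto g$ is smooth from $C^0$ to $L^2$ and commutes with rotations. So all derivatives of $g$ in the angle and the parameters lie in $L^2$, and $g$ is smooth.

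Since $w^{-1}g-I$ has only negative Fourier modes, $g^*w^{-1}$ extends holomorphically to the disc. Then $g^*w^{-1}g$ is holomorphic, and Hermitian on the circle, so it is a constant $c$. If $ce=0$ for a vector $e$, then $ge=0$, and so $e=(Tg)e=0$. Hence $c$ is invertible, and therefore $g$ is invertible on the whole disc. Take $N=g\,g(\infty)^{-1}$. ∎

For $f\in D_-$, let $Z$ be the finite set of poles of $f$ and $f^{-1}$ in $\mathbb C_+$. Let $\beta$ be a product of factors $(\lambda-z)/(\lambda-\bar z)$, $z\in Z$, such that $\beta f$ and $\beta f^{-1}$ are holomorphic in $\mathbb C_+$.

**2.2 Theorem.** *For $f\in D_-$ and $h\in H_+$ there is a unique $E\in G_+$ with $f\cdot h=h^{-1}fE\in D_-$, and $f\cdot(h_1h_2)=(f\cdot h_1)\cdot h_2$. If $h=e^p$ with $p\in\mathcal H_+$, then $E$ and $f\cdot h$ depend smoothly on the coefficients of $p$.*

PROOF. If $E$ and $E'$ both work, then $E^{-1}E'\in G_+\cap D_-$, which is $\{I\}$ by Liouville's theorem. Existence for $h_1$ and $h_2$ gives existence for $h_1h_2$, together with the stated formula. So we may take $h=e^p$ with $\deg p\le l$. Put
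$$\gamma=(1-\beta^2)^{l+1},\qquad g=e^{-\gamma p}f .$$
The function $\gamma p$ is holomorphic near $\Omega$ and vanishes at $\infty$. So $g$ is smooth and invertible near $\hat{\mathbb R}$, and $g(\infty)=I$. Since $1-\gamma$ is a multiple of $\beta^2$, the map
$$f^{-1}e^pg=\exp\big((1-\gamma)f^{-1}pf\big)$$
is holomorphic and invertible in $\mathbb C_+$.

On $\mathbb R$ the matrix $e^p$ is unitary and its derivatives grow polynomially. Hence $e^{-p}ff^*e^p-I$ is Schwartz, and
$$w=g^{-1}\,e^{-p}ff^*e^p\,(g^*)^{-1}$$
is smooth on $\hat{\mathbb R}$, jointly with the coefficients of $p$. Write $w=NN^*$ by Lemma 2.1 and set $M=gN$. Then $MM^*=e^{-p}ff^*e^p$ on $\mathbb R$, so $M\in D_-$. The map $E=f^{-1}e^pM=(f^{-1}e^pg)N$ is holomorphic and invertible in $\mathbb C_+$, and $EE^*=I$ on $\mathbb R$. Thus $E\in G_+$ and $M=f\cdot h$. ∎

Taking $h=e^{a\lambda x}$ gives the factorization in Theorem 1.1, with $M=e^{-a\lambda x}fE$ and $E(0)=I$.

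**2.3 Lemma.** *For all $x\in\mathbb R$ and $\lambda\in\Omega$, we have $|\beta M^{\pm1}|\le\max_{\hat{\mathbb R}}|f^{\pm1}|$ in the operator norm.*

PROOF. The maps $\beta M=e^{-a\lambda x}(\beta f)E$ and $\beta M^{-1}=E^{-1}(\beta f^{-1})e^{a\lambda x}$ are holomorphic in $\mathbb C_+$ and continuous on $\Omega$. On $\mathbb R$ their norms are $|f|$ and $|f^{-1}|$. Apply the maximum principle. ∎

**2.4 Proposition.** *Let $\xi\in\mathcal H_+$, and factor $f^{-1}e^{a\lambda x+\xi t}=EM^{-1}$ by Theorem 2.2. Then $u=[a,M_1]$ takes values in $\mathcal U_a^\perp$, and*
$$E^{-1}E_x=a\lambda+u,\qquad E^{-1}E_t=(M^{-1}\xi M)_+,\qquad u_t=[(M^{-1}\xi M)_1,a].$$

PROOF. The map $B=E^{-1}E_t=M^{-1}\xi M+M^{-1}M_t$ is entire and satisfies $B(\bar\lambda)^*=-B(\lambda)$. It grows polynomially in the upper half plane, hence everywhere, so it is a polynomial. Since $M^{-1}M_t=O(1/\lambda)$, we get $B=(M^{-1}\xi M)_+$ and $(M_1)_t=-(M^{-1}\xi M)_1$. The same argument in $x$ gives $E^{-1}E_x=(\lambda M^{-1}aM)_+=a\lambda+[a,M_1]$, with skew-Hermitian coefficients. ∎

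Now set $t=0$ and $Q=M^{-1}aM=E^{-1}f^{-1}afE$. Then $Q_1=u$, and
$$Q_x=[Q,a\lambda+u],\qquad (Q_j)_x=[Q_j,u]+[Q_{j+1},a],\tag{2.1}$$
$$M_x=Mu+\lambda[M,a]=M\big(u-\lambda(Q-a)\big).\tag{2.2}$$

## 3. Decay of the potential

In this section we prove parts (i)–(iv) of Theorem 1.1. We treat $x\to+\infty$. The other end follows on replacing $(a,x)$ by $(-a,-x)$ and reversing the order of the coordinates. *Rapidly decreasing* means $O(|x|^{-k})$ for every $k$.

Let $\mathcal N$ be the space of strictly block upper triangular matrices, and write $y^x=e^{-a\lambda x}ye^{a\lambda x}$. If $\delta$ is the least gap between distinct $a_j$, then
$$|y^x|\le Ce^{-\delta sx}|y|\qquad(y\in\mathcal N,\ \ s,x\ge0).\tag{3.1}$$
On $\mathbb R$, the Gram–Schmidt process gives $f=Pv$, with $v$ unitary and $P$ upper triangular with positive diagonal. Since $P$ is a smooth function of $ff^*=PP^*$, the matrix $P-I$ is Schwartz.

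**3.1 Lemma.** *There is an $s_0>0$ such that for each $k\geq1$ there is a smooth map $\rho:\overline{\mathbb C}_+\setminus Z\to\mathcal N$ with these properties:*

*(a) $f^{-1}(a+\rho)f$ extends smoothly across $Z$ and equals $v^{-1}av$ on $\mathbb R$;*

*(b) $\rho=0$ for $s\ge s_0$, and $\rho\to0$ at $\infty$;*

*(c) $\bar\partial\rho=0$ near $Z$, and $|\bar\partial\rho|\le C_{k,l}\,s^k(1+|\lambda|)^{-l}$ for all $l$.*

PROOF. The function $\rho_0=PaP^{-1}-a$ on $\mathbb R$ is Schwartz, takes values in $\mathcal N$, and satisfies $f^{-1}(a+\rho_0)f=v^{-1}av$.

Near $z\in Z$ write $f=P_zK_z$, with $P_z$ meromorphic and upper triangular, and $K_z$ holomorphic and invertible. This is column reduction: move an entry of least order in the last row to the last place, clear the rest of that row by subtracting holomorphic multiples of the last column, and repeat on the upper left corner. Then $\rho_z=P_zaP_z^{-1}-a$ is meromorphic with values in $\mathcal N$, and $f^{-1}(a+\rho_z)f=K_z^{-1}aK_z$ is holomorphic at $z$.

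Choose cutoff functions $\chi(s)$, equal to $1$ near $s=0$, and $\chi_z(\lambda)$, equal to $1$ near $z$, with small disjoint supports. Put
$$\rho=\chi(s)\sum_{j=0}^k\rho_0^{(j)}(r)\frac{(is)^j}{j!}+\sum_{z\in Z}\chi_z\rho_z .$$
Near the real axis $\bar\partial\rho=\frac12\rho_0^{(k+1)}(r)(is)^k/k!$. The three properties follow. ∎

**3.2 Theorem.** *As $x\to+\infty$:*

*(a) each $Q_j$ with $j\ge1$ is rapidly decreasing, and for $s\ge s_0+1$ and all $k,l$,*
$$\Big|Q-a-\sum_{j=1}^lQ_j\lambda^{-j}\Big|\le C_{k,l}(1+x)^{-k}|\lambda|^{-l-1};$$

*(b) $Q-a$ is rapidly decreasing, locally uniformly in $\lambda\in\mathbb C_+\setminus Z$;*

*(c) $[vE,a]\to0$ uniformly on the real axis.*

PROOF. Fix $k$, take $\rho$ from Lemma 3.1, and for $x\ge0$ define
$$Y=E^{-1}f^{-1}(a+\rho)fE=M^{-1}(a+\rho^x)M .$$
By the first expression, $Y$ is smooth on $\overline{\mathbb C}_+$ and equals the skew-Hermitian matrix $(vE)^{-1}a(vE)$ on $\mathbb R$. So the rule $Y(\bar\lambda)=-Y(\lambda)^*$ extends it continuously to $\mathbb C$.

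By the second expression, $Y\to a$ at $\infty$, and $\bar\partial Y=M^{-1}(\bar\partial\rho)^xM$ in $\mathbb C_+$. The support of $\bar\partial\rho$ stays away from $Z$, so Lemma 2.3 bounds $M^{\pm1}$ there uniformly in $x$. Since $s^ke^{-\delta sx}\le C(1+x)^{-k}$ for $0\le s\le s_0$, inequality (3.1) gives
$$|\bar\partial Y|\le C_{k,l}(1+x)^{-k}(1+|\lambda|)^{-l}\qquad\text{for all }l.\tag{3.2}$$
By reflection this holds in both half planes. The Cauchy–Pompeiu formula reads
$$Y(\lambda)=a+\frac1\pi\iint_{|\operatorname{Im}\zeta|\le s_0}\frac{\bar\partial Y(\zeta)}{\lambda-\zeta}\,d^2\zeta .\tag{3.3}$$
Hence $Y-a=O(x^{-k})$ uniformly in $\lambda$. On the real axis this gives (c). It also gives (b), because $Q=Y-M^{-1}\rho^xM$ and the last term decays exponentially when $s>0$.

For $s\ge s_0+1$ we have $Y=Q$. Substitute
$$\frac1{\lambda-\zeta}=\sum_{j=1}^l\frac{\zeta^{j-1}}{\lambda^j}+\frac{\zeta^l}{\lambda^l(\lambda-\zeta)}$$
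in (3.3), and note that $|\lambda|\le(1+|\zeta|)|\lambda-\zeta|$ there. By (3.2), the remainder has the bound stated in (a), and
$$Q_j=\frac1\pi\iint\zeta^{j-1}\,\bar\partial Y\,d^2\zeta=O(x^{-k}).\qquad∎$$

**3.3 Proof of Theorem 1.1 (i)–(iv).**

(i) By (2.1), every derivative of $Q_j$, $j\ge1$, is a polynomial without constant term in $Q_1,Q_2,\dots$. So Theorem 3.2(a), applied at both ends, shows that all these $Q_j$ are Schwartz. In particular $u=Q_1$ is Schwartz. The rest of (i) was proved in section 2.

(ii) and (iii). Let $\lambda\in\mathbb C_+\setminus Z$. Since $(Q-a)_x=[Q-a,a\lambda+u]+[a,u]$, Theorem 3.2(b) shows that $Q-a$ is Schwartz in $x$. By (2.2) and Lemma 2.3, so is $M_x$. Thus $M$ has an invertible limit $M_\infty$, and $M-M_\infty$ is Schwartz on $x\ge0$. The limit commutes with $a$, because $[M,a]=M(a-Q)\to0$. These estimates are locally uniform in $\lambda$ and pass to $M^{-1}$. By reflection and the maximum principle, they hold at every non-real point that is not a pole of $f$.

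Next we go to the boundary. Equation (2.2) gives $(M_d)_x=(Mu)_d$. By Lemma 2.3, $\beta M_d$ therefore converges uniformly on $\Omega$. So $M_\infty$ is meromorphic in $\mathbb C_+$ and continuous up to $\hat{\mathbb R}$, with $M_\infty(\infty)=I$.

On $\mathbb R$ we have $M=P^xU$, where $U=e^{-arx}vE$ is unitary. By Theorem 3.2(c), $U=U_d+o(1)$. Hence $M_d=P_dU+o(1)$, and $U$ converges to the unitary block diagonal matrix $U_\infty=P_d^{-1}M_\infty$. It follows that
$$e^{arx}Me^{-arx}=P\,e^{arx}Ue^{-arx}\longrightarrow PU_\infty=:P^+ ,$$
and $P^+$ has the properties listed in (iii).

Finally, $M_\infty M_\infty^*=P_dP_d^*$ on $\mathbb R$, and this differs from $I$ by a Schwartz function. Write $P_dP_d^*=NN^*$ by Lemma 2.1. Then $N^{-1}M_\infty$ is continuous up to $\hat{\mathbb R}$ and unitary there, so it extends holomorphically across $\hat{\mathbb R}$. Hence $M_\infty$ is smooth near $\hat{\mathbb R}$, and $M_\infty\in H_-$.

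(iv) Replacing $f$ by $hf$ with $h\in H_-$ keeps $E$ and replaces $M$ by $hM$. Conversely, if $\Psi(f)=\Psi(g)$, then $f$ and $g$ have the same $E$. So $(gf^{-1})^x$ is the quotient of their two factors $M$, and it is bounded for $x\in\mathbb R$ by Lemma 2.3. For non-real $\lambda$, however, $y^x$ is bounded on $\mathbb R$ only if $y$ is block diagonal. Hence $gf^{-1}\in H_-$.

The function $m$ has the three stated properties. Any other such function is $y^xm$ for some $y$ independent of $x$. Boundedness makes $y$ block diagonal, and the limit at $-\infty$ gives $y=I$. ∎

**3.4 Remark.** By (iv), the formula $g*\Psi(f)=\Psi(fg^{-1})$ defines an action of $D_-$ on $\mathcal S^0_{1,a}$. If $\tilde E,\tilde M$ are the factors for $fg^{-1}$, then $gE=\tilde E(\tilde M^{-1}M)$. So this is the action by dressing of [TU, Theorem 7.21].

## 4. Positive flows and the moment map

In this section we prove Theorem 1.2. When $a$ has repeated eigenvalues, $H_+$ and $H_-$ do not commute, which is why we act on normalized representatives.

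**4.1 Lemma.** *If $M$ and $\tilde M$ are the factors for $f$ and $f\cdot h$, then $\tilde M_{\pm\infty}=M_{\pm\infty}\cdot h$.*

PROOF. Since $h$ commutes with $e^{a\lambda x}$, we have $\tilde M(x)=M(x)\cdot h$. In other words, $F(x)=M(x)^{-1}h\tilde M(x)\in G_+$. By Lemma 2.3, $F^{\pm1}$ is bounded uniformly in $x$ on compact subsets of $\overline{\mathbb C}_+\setminus Z$. By reflection and the maximum principle, the same holds on compact subsets of $\mathbb C$. Vitali's theorem now gives $M_{\pm\infty}^{-1}h\tilde M_{\pm\infty}\in G_+$. ∎

**4.2 Proof of Theorem 1.2.** Since $I\cdot h=I$, Lemma 4.1 shows that the action preserves the normalized elements and that $\mu$ is equivariant. Part (i) then follows from Theorem 2.2 and Proposition 2.4. It remains to prove (1.1).

Let $f$ be normalized, so that $M=m$. By (2.2),
$$m=I+\int_{-\infty}^xm\,\big(u-\lambda(Q-a)\big)\,dy .$$
By Theorem 3.2(a), as $\lambda\to i\infty$ the factor $u-\lambda(Q-a)$ has the expansion $-\sum_{j\ge1}Q_{j+1}\lambda^{-j}$ in $L^1(\mathbb R)$. Iterating the integral equation shows that the expansion of $m$ is uniform in $x$. So for $j\ge1$ the coefficient $m_j$ has Schwartz derivative, vanishes at $-\infty$, and tends to $\mu_j$ at $+\infty$. Equation (2.2) also gives the recursion
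$$[a,m_{j+1}]=m_ju-(m_j)_x,\qquad (m_j)_d=\int_{-\infty}^x(m_ju)_d\,dy .$$
Thus the off-diagonal blocks of $m_j$ are Schwartz, and so is $\tilde\xi$. Moreover, each $m_j$ is a continuous polynomial expression in $u$, and may be differentiated in $u$.

From now on we work with formal series. For $\eta\in\mathcal H_+$, the series $X=m^{-1}\eta m$ satisfies $X_x+[A,X]=0$. Let $q:\mathbb R\to\mathcal U_a^\perp$ be Schwartz, and suppose that $\zeta=\sum_{j\ge1}\zeta_j\lambda^{-j}$ has limits at $\pm\infty$ and satisfies
$$\zeta_x+[A,\zeta]=q,\qquad\zeta(-\infty)=0 .\tag{4.1}$$
Then $\langle\zeta,X\rangle_x=\operatorname{tr}(qX_1)$, and integration gives
$$\langle\zeta(+\infty),\mu^{-1}\eta\mu\rangle=\int\operatorname{tr}(qX_1)\,dx=\omega(\tilde\eta,q).\tag{4.2}$$

Varying $A=\lambda m^{-1}am+m^{-1}m_x$ in the direction $q$ shows that $\zeta=m^{-1}\delta m$ solves (4.1). Then (4.2) is the first identity of (1.1). Taking the negative part of the equation for $m^{-1}\xi m$ shows that $\zeta=-(m^{-1}\xi m)_-$ solves (4.1) with $q=\tilde\xi$. Then (4.2) is the second identity. ∎

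## 5. The range of the inverse scattering transform

In this section we describe $\Psi(D_-)$ and prove Theorem 1.1(v). Let $A=a\lambda+u$ be any element of $\mathcal S_{1,a}$, and let $E(x)\in G_+$ solve $E_x=EA$, $E(0)=I$. For real $r$, the $x$-derivative of $e^{arx}E^{-1}$ has norm $|u|$. So we may define unitary matrices
$$J^\pm(r)=\lim_{x\to\pm\infty}e^{arx}E(x,r)^{-1},\qquad S=J^-(J^+)^{-1},$$
and the limits are uniform in $r$. For each $k$ with $a_k<a_{k+1}$, let $\Delta_k$ be the leading $k\times k$ minor of $S$. Put $\Delta_0=1$.

**5.1 Theorem.** *$A\in\Psi(D_-)$ if and only if no $\Delta_k$ has a real zero.*

The proof uses one lemma.

**5.2 Lemma.** *Let $\sigma$ be a set of $p$ indices for which $a_\sigma=\sum_{j\in\sigma}a_j$ is least possible. Consider the wedge product of the rows of $J^-$ indexed by $\sigma$, and that of the columns of $(J^+)^{-1}$ indexed by $\sigma$. Both extend smoothly to $\Omega$ and holomorphically to $\mathbb C_+$, and both equal the basis vector $e_\sigma$ at $\infty$.*

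PROOF. Replacing $u(x)$ by $u(-x)^t$ turns the second assertion into the first. On row vectors in $\Lambda^p\mathbb C^n$, let $B+ia_\sigma$ and $U$ be the derivations induced by $a$ and $u$. Then $-iB\ge0$, $e_\sigma B=0$, and $U$ is skew-Hermitian. Also $U$ maps $\ker B$ into $\operatorname{im}B$, since $u_d=0$.

For $y\le0$, let $T(y)$ solve $T_y=-(\lambda B+U)T$, $T(0)=I$. The wedge product in question is $\phi=\lim_{y\to-\infty}e_\sigma T(y)$. For $s\geq 0$ the propagators of this equation are contractions toward $-\infty$, so Duhamel's formula gives $|\partial_\lambda^jT(y)|\le(|B||y|)^j$.

Define $\phi_0=e_\sigma$ and, recursively, $\phi_{j+1}B=\phi_j'-\phi_jU$. This fixes the component of $\phi_{j+1}$ in $\operatorname{im}B$. The component in $\ker B$ is found by integrating from $-\infty$, so that the next equation is solvable. For $j\ge1$, each $\phi_j$ is Schwartz on $y\le0$. The $y$-derivative of $\sum_{j\le l}\lambda^{-j}\phi_jT$ is $\lambda^{-l}\phi_{l+1}BT$. Therefore
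$$\phi=\sum_{j=0}^l\phi_j(0)\lambda^{-j}-\lambda^{-l}\int_{-\infty}^0\phi_{l+1}(y)BT(y)\,dy .$$
The integral is holomorphic in $\mathbb C_+$, and all its derivatives are bounded on $\overline{\mathbb C}_+$. Taking $l=0$ gives smoothness at finite points. Taking $l$ large gives smoothness at $\infty$. ∎

By the Cauchy–Binet formula, $\Delta_k$ extends to $\Omega$ in the same way, and $\Delta_k(\infty)=1$.

**5.3 Proof of Theorem 5.1.** If $A=\Psi(f)$, then Theorem 1.1(iii) gives $f(J^\pm)^{-1}=P^\pm$. So $S=(P^-)^{-1}P^+$, and no $\Delta_k$ vanishes.

Conversely, suppose that no $\Delta_k$ has a real zero. Then $S=L^{-1}P$, where $P$ is block upper triangular and $L$ is block lower triangular with $L_d=I$. On $\mathbb R$ put $f=LJ^-=PJ^+$.

Fix a row index $j$, and let $k$ be the number of indices $l$ with $a_l<a_j$. Let $V$ consist of rows $1,\dots,k,j$ of $J^-$, and let $W$ consist of the first $k$ columns of $(J^+)^{-1}$. Row $j$ of $f$ differs from the last row of $V$ by a combination of the other rows, and it annihilates $W$. Consequently
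$$f_{jl}=\det\big(V\,(W,e_l)\big)\big/\Delta_k ,$$
where $(W,e_l)$ is $W$ with the column $e_l$ appended. By Lemma 5.2 and the Cauchy–Binet formula, $f$ is meromorphic in $\mathbb C_+$ and smooth near $\hat{\mathbb R}$, with $f(\infty)=I$. It is invertible near $\hat{\mathbb R}$, because $|\det f|=1$ on $\mathbb R$.

Translating $u$ by $x$ replaces $J^\pm$ by $e^{-arx}J^\pm E(x)$ and preserves each $\Delta_k$. It therefore replaces $f$ by $M(x)=e^{-a\lambda x}fE(x)$, which must have the same regularity as $f$.

In particular, $w=ff^*=LL^*$ and $e^{-ar}we^{ar}$ are both smooth at $\infty$. This forces the off-diagonal blocks of $w$ to have zero Taylor series there, since otherwise the conjugate would oscillate. Now $L$ is the unipotent factor in the block Cholesky decomposition of $w$. That factor depends smoothly on $w$ and equals $I$ when $w$ is block diagonal. So $L-I$, and hence $w-I$, vanishes to infinite order at $\infty$. Thus $f$ and all $M(x)$ belong to $D_-$, and $\Psi(f)=A$ by the uniqueness in Theorem 2.2. ∎

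**5.4 Proof of Theorem 1.1(v).** A variation of $u$ changes $S$ according to
$$S^{-1}\delta S=\int\psi\,\delta u\,\psi^{-1}dx,\qquad\psi=J^+E .\tag{5.1}$$
Since $\psi$ is unitary, $|S(r;u)-S(r;u')|\le\|u-u'\|_{L^1}$. The $\Delta_k$ are continuous on the compact set $\hat{\mathbb R}$, so the condition in Theorem 5.1 is open.

To prove density, fix $u$ and choose $\ell$ so that all $|\Delta_k|>\frac12$ for $|r|\ge\ell$. Small perturbations create no zeros in that region. Let $\varphi\ge0$ be a bump function of integral $1$, and consider the potentials $u+\varphi q$ with $q\in\mathcal U_a^\perp$.

We have $\psi-e^{arx}\to0$ as $x\to+\infty$, uniformly in $r$. Take $\varphi$ sharply concentrated at a large $x_0$. Then, uniformly for $|r|\le\ell$, the linear map $q\mapsto S^{-1}\delta S$ in (5.1) is as close as we please to the isometry $q\mapsto e^{arx_0}qe^{-arx_0}$ of $\mathcal U_a^\perp$. Let $U_a$ be the group of block diagonal unitary matrices. It follows that
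$$(r,q)\longmapsto S(r;u+\varphi q)\,U_a\in U(n)/U_a$$
is a submersion for $|r|<\ell$ and small $q$.

In the complex flag manifold $U(n)/U_a$, the equations $\Delta_k=0$ define algebraic hypersurfaces. These form a finite union of submanifolds of real codimension at least $2$. Their preimage has dimension less than $\dim\mathcal U_a^\perp$, so its projection to the $q$-space has measure zero. Hence $a\lambda+u+\varphi q\in\Psi(D_-)$ for almost every small $q$. ∎
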